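\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\BGF}{\mathrm{BGF}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\br}{\boldsymbol\rho}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\numberwithin{equation}{section}

\title{Gaussian fields in noisy quantum chaotic dynamics up to polynomial times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

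\begin{abstract}
Let $f_h$ be a monochromatic Lagrangian state on a compact manifold of negative curvature. We propagate it by the semiclassical Laplacian plus a small random potential, or a small random pseudo-differential operator, in the model of Ingremeau and Vogel. They showed that the propagated state converges locally to the Berry Gaussian field at times $t_h\to\infty$ with $t_h=o(|\log h|)$. We prove this convergence for all times
$$t_h\to\infty,\qquad t_h\le h^{-\kappa},$$
for some $\kappa>0$, hence beyond every multiple of the Ehrenfest time. It holds in law around every fixed point, and with probability $1-O(h^\infty)$ around a random point. The initial Lagrangian manifold only has to be transverse to the stable directions, and random potentials are allowed in the whole parameter range previously reserved for pseudo-differential perturbations.
\end{abstract}
\maketitle

\section{Introduction}

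\textbf{Background.}
Berry \cite{Be} predicted that high-energy waves in a classically chaotic system look, at the scale of the wavelength, like an isotropic Gaussian superposition of plane waves. Following \cite{ABLM,In}, one makes this precise by rescaling the wave around a random point and asking for convergence in law. The standard chaotic system is the geodesic flow on a compact manifold of negative curvature.

\medskip
\textbf{The setting: propagation and logarithmic times.}
The prediction can be tested on the Schr\"odinger evolution of a Lagrangian state $f_h=a\e^{i\phi/h}$. Schubert \cite{Sc1} proved that such states equidistribute for $1\ll t\le c|\log h|$. Ingremeau and Rivera \cite{IR} obtained the Gaussian limit for generic $\phi$, letting first $h\to0$ and then $t\to\infty$. Ingremeau and Vogel \cite{IV} added to the Laplacian a random perturbation of size $h^\alpha$ and correlation length $h^\beta$, and obtained the Gaussian limit for $1\ll t=o(|\log h|)$. They point out that their independence argument is an obstacle to reaching even large multiples of $|\log h|$.

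The same model has since been used for sup-norm bounds \cite{IV2}, and by Moy \cite{Mo1,Mo2} for a trace formula and for spectral statistics. Moy's results concern times $c|\log h|$ with $c$ small. Equidistribution at logarithmic times under other perturbations was studied in \cite{ER}. On hyperbolic surfaces, Schubert \cite{Sc2} constructed an approximation of unstable Lagrangian states which is valid for polynomial times, but it does not determine their statistics.

\medskip
\textbf{The result: noisy propagation for polynomial times.}
We keep the model of \cite{IV}, and we extend both of its main theorems to exponentially longer times.

\emph{Theorem \ref{th:fixed} says that, for $1\ll t\le h^{-\kappa}$, the propagated state rescaled around any fixed point converges in law to the Berry Gaussian field.}

\emph{Theorem \ref{th:random} says that, outside an event of probability $O(h^\infty)$, the state rescaled around a random point is close in law to the Berry Gaussian field, simultaneously for all these times.}

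At such times, the wave at a point is a sum over $\e^{ct}$ classical rays, while the perturbation contains only polynomially many random variables. The phases of the rays are therefore far from independent. We replace independence by a count of the families of rays whose phases can cancel. These are analogues of the partner orbits of Sieber and Richter \cite{SR}, which were studied rigorously in \cite{HK,EK}. The count shows that all moments are asymptotically Gaussian, and it also justifies the WKB approximation up to time $h^{-\kappa}$.

Two natural questions are not answered here. We do not reach arbitrarily long times, and our exponent $\kappa$ is small. We also need the noise, so the conjecture made in \cite{IV} for the unperturbed Laplacian is not addressed.

\section{Main results}

\subsection{Lagrangian states}
Let $(X,g)$ be a smooth compact connected manifold without boundary, of dimension $d\ge2$ and of negative sectional curvature. We write $\Phi^t$ for the geodesic flow, $\pi:T^*X\to X$ for the projection, and $E^+,E^-,E^0$ for the unstable, stable and flow directions in $S^*X$.

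A \emph{monochromatic Lagrangian state} is a function $f_h=a\e^{i\phi/h}$, where $\mathcal O\subset X$ is open, $a\in C_c^\infty(\mathcal O)$, and $\phi\in C^\infty(\mathcal O;\R)$ satisfies $|d\phi|=1$. Its Lagrangian manifold is $\Lambda=\{(x,d_x\phi);\,x\in\mathcal O\}$. We call $f_h$ \emph{transverse} if $T_\rho\Lambda\cap E^-_\rho=\{0\}$ for every $\rho\in\Lambda$ above $\supp a$. This holds if $\Lambda$ is $\eta$-unstable in the sense of \cite{IV} for some $\eta<1$.

\subsection{The random perturbation}
Let
$$P=P_0+\delta Q_\omega,\qquad P_0=-\tfrac{h^2}2\Delta_g,\qquad q_\omega=\sum_{j\in J_h}\omega_jq_j,$$
where $|J_h|$ is polynomially bounded in $h^{-1}$. In the \emph{potential case}, the $q_j$ are functions on $X$ and $Q_\omega$ is the multiplication by $q_\omega$. We then also view them as functions on $T^*X$. In the \emph{$\Psi$DO case}, they are supported in a fixed compact subset of $T^*X$, and $Q_\omega=\mathrm{Op}_h(q_\omega)$ for a quantization built from a finite atlas. As in \cite{IV}, this quantization need not be symmetric. Fix $\beta\in\,]0,1/2[$.

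\begin{hypo}\label{H1}
The $q_j$ are real and smooth. Uniformly in $h$ and $j$, their supports have diameter $O(h^\beta)$ and bounded overlap, $\|q_j\|_{C^k}\le C_kh^{-\beta k}$, $\max|q_j|\ge c$, and $\sum_jq_j\ge c$ on $S^*X$, for some $c>0$.
\end{hypo}

\begin{hypo}\label{H2}
For some $\varepsilon_0>0$, we have $\delta\le h^{2\beta+\varepsilon_0}$ and $\delta^2h^{\beta-2}\ge h^{-\varepsilon_0}$.
\end{hypo}

\begin{hypo}\label{H3}
The $\omega_j$ are independent, with a fixed compactly supported law which dominates a positive multiple of the Lebesgue measure on some interval.
\end{hypo}

These hypotheses follow from those of \cite{IV}, where the last condition of Hypothesis \ref{H1} appears in an equivalent integrated form. For $\delta=h^\alpha$, Hypothesis \ref{H2} reads $0<\beta<\min(\alpha/2,2-2\alpha)$. The further condition $\beta>1-\alpha$, imposed in \cite{IV} in the potential case, is not needed.

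\subsection{Local limits and the Berry Gaussian field}
Let $\cU\subset X$ be a nonempty open set with a smooth orthonormal frame, which identifies $T_xX$ with $\R^d$ for $x\in\cU$. We set
$$u(t)=\e^{-\frac ihtP}f_h,\qquad u_{t,x}(y)=u(t)\big(\exp_x(hy)\big),\quad y\in\R^d .$$
The space $C^\infty(\R^d)$ carries its usual Fr\'echet topology. The \emph{Berry Gaussian field} $\BGF_\lambda$ is the centred, circularly symmetric complex Gaussian field with covariance $\lambda\int_{\mathbb S^{d-1}}\e^{i(y-y')\cdot\xi}d\sigma(\xi)$, where $\sigma$ is the uniform probability measure. We put $\lambda_a=\|a\|^2_{L^2}/\Vol(X)$.

\subsection{The main results}
In the following statements, Hypotheses \ref{H1}--\ref{H3} hold, $f_h$ is a transverse monochromatic Lagrangian state, and
$$\kappa=c_X\min(\beta,\varepsilon_0),$$
where $c_X>0$ depends only on $(X,g)$. Both the potential case and the $\Psi$DO case are allowed.

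\begin{thm}\label{th:fixed}
Let $t_h\to+\infty$ with $t_h\le h^{-\kappa}$. Then, for every $x\in\cU$, the random function $u_{t_h,x}$ converges in law to $\BGF_{\lambda_a}$ in $C^\infty(\R^d)$ as $h\to0$.
\end{thm}

\begin{thm}\label{th:random}
Let $t_h\to+\infty$ with $t_h\le h^{-\kappa}$. Then, for every bounded continuous function $F$ on $C^\infty(\R^d)$ and every $\varepsilon>0$,
$$\mathbb P_\omega\left[\sup_{t_h\le t\le h^{-\kappa}}\left|\frac1{\Vol(\cU)}\int_\cU F(u_{t,x})\,dx-\E_{\BGF_{\lambda_a}}[F]\right|\ge\varepsilon\right]=O(h^\infty).$$
\end{thm}

These results contain \cite[Theorems 2.10 and 2.11]{IV}. There, $t_h=o(|\log h|)$, $\Lambda$ is close to the unstable directions, and a set of points $x$ is excluded from the first theorem. Applying the Borel--Cantelli lemma to a countable convergence-determining family of functions $F$, we get the following.

\begin{cor}
Let $t_h$ be as above, and suppose that $\sum_jh_j^M<\infty$ for some $M>0$. Then, for almost every $\omega$, the function $u_{t_h,\mathrm x}$, with $\mathrm x$ uniform in $\cU$, converges in law to $\BGF_{\lambda_a}$ along $h=h_j$.
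\end{cor}

\subsection{Ideas of the proof and organization of the paper}
As in \cite{IV}, we write $u(t,x)$ as a sum over the rays going from $\Lambda$ to $x$, each with a random phase. Two difficulties appear beyond logarithmic times. The rays cover the manifold, so their phases are dependent. Moreover, the WKB error on each ray is a power of $h$, which the triangle inequality multiplies by $\e^{Ct}$.

To deal with both, we extract from $\omega$ a weak Gaussian component $\zeta$ and condition on the rest. The phases are then linear in $\zeta$. In a moment of the sum, a term is much smaller than $\e^{-Ct}$ unless the conjugated and the unconjugated rays draw nearly the same subset of $X$. Section \ref{sec:class} shows that such families of rays are rearrangements of each other, up to a negligible total weight. This part is purely classical, and its range of validity does not depend on the order of the moment.

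In Section \ref{sec:WKB} we build a WKB Ansatz whose residual is again a sum over rays, with the same phases. The moment bounds of Section \ref{sec:dec} therefore apply to the residual too, and Duhamel's formula on $X$ controls the error. Section \ref{sec:proofs} concludes, using the method of moments (which also yields Gaussian limits in paraxial models, see \cite{BN}) and Gaussian concentration.

\subsection{Notations and conventions}
We use the Sasaki metric on $T^*X$. For $\rho=(x,\xi)$ we write $-\rho=(x,-\xi)$, and we call $c_\rho(s)=\pi(\Phi^s\rho)$ the \emph{ray} of $\rho$. The universal cover is $\widetilde X$, and $r_I$ is the injectivity radius. We fix $0<\lambda_-\le\lambda_+$ such that the curvature is at most $-\lambda_-^2$ and $\Phi^s$ is $\e^{\lambda_+|s|}$-Lipschitz on $S^*X$. For a vector $v=(v_j)$, $|v|$ is the Euclidean norm and $|v|_\infty$ the maximum norm. Constants never depend on $h$, $t$ or $x$, and $h$ is always small enough. We use the semiclassical calculus as presented in \cite{Zw}.

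\section{Classical dynamics}\label{sec:class}

\subsection{Expansion of the Lagrangian manifold}
Shrinking $\mathcal O$, we may assume that $\Lambda$ is relatively compact in a larger graph which is transverse to $E^-$. Fix a compact set $K\subset\Lambda$ whose interior contains the points above $\supp a$.

Let $U^+(\rho)$ be the Hessian at $\pi(\rho)$ of the Busemann function which generates the weak unstable manifold of $\rho$. It is H\"older continuous in $\rho$, and it is at least $\lambda_-$ orthogonally to the ray. By transversality, the tangent spaces of $\Phi^t(\Lambda)$ approach $E^+\oplus E^0$ exponentially fast. Hence there is $t_0\ge1$ such that $\pi_t:=\pi\circ\Phi^t:\Lambda\to X$ is a local diffeomorphism for $t\ge t_0$. On $\Lambda$ we define
$$g_t=\pi_t^*g,\qquad\varphi_t(\rho)=\phi(\pi\rho)+t/2,$$
and $\nabla,\Delta$ refer to $g_t$. The map $\pi_t$ sends $d_\rho\varphi_t$ to $\Phi^t\rho$. In a local inverse branch of $\pi_t$ we thus have $\varphi_t=\varphi-t/2$, where $|d\varphi|=1$ and $\nabla^2\varphi=U^++O(\e^{-ct})$. Since $\nabla^2\varphi$ annihilates $\nabla\varphi$, increasing $t_0$ gives
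\begin{equation}\label{eq:expand}
0\le\partial_tg_t=2\nabla^2\varphi_t\le Cg_t,\qquad t\ge t_0 .
\end{equation}
In particular, $\pi_t$ maps the $g_t$-balls of a fixed small radius centred in $K$ isometrically onto balls of $X$. We set
$$w_t=\frac{dv_{g_{t_0}}}{dv_{g_t}}=\exp\Big(-\int_{t_0}^t\Delta\varphi_s\,ds\Big),\qquad\Lambda_{x,t}=K\cap\pi_t^{-1}(x).$$

Cover $K$ by finitely many small open subsets of $\Lambda$, called \emph{pieces}. On each piece, choose lifts $\tilde c_\rho$ of the rays to $\widetilde X$ which depend continuously on $\rho$.

\begin{lem}\label{lem:contract}
Let $\rho,\rho'$ lie in the same piece, let $\tau\ge t_0$, and suppose that $r:=\dist(\tilde c_\rho(\tau),\tilde c_{\rho'}(\tau))\le R$. Then there is $u$ with $|u|\le r$ such that
$$\dist(\Phi^s\rho,\Phi^{s+u}\rho')\le C_R\,r\,\e^{-\lambda_-(\tau-s)},\qquad t_0\le s\le\tau .$$
\end{lem}

\begin{proof}
The function $\varphi$ is convex. If the piece is small, both rays therefore leave orthogonally, shortly before time $t_0$, a closed convex set $\mathcal C\subset\widetilde X$, namely a sublevel set of $\varphi$ in a small ball. Choose $u$ so that $\tilde c_\rho(\tau)$ and $\tilde c_{\rho'}(\tau+u)$ are at the same distance from $\mathcal C$. Then $|u|\le r$. The nearest-point projections of these two points onto a suitable neighbourhood of $\mathcal C$, which is convex, are $\tilde c_\rho(s)$ and $\tilde c_{\rho'}(s+u)$. At distance $l$ from a convex set, the projection contracts lengths by the factor $1/\cosh(\lambda_-l)$. This gives the bound for the base points. The bound for the directions follows, since the gradient of $\dist(\cdot,\mathcal C)$ is Lipschitz away from $\mathcal C$.
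\end{proof}

The case $r=0$ shows that, within a piece, $\rho$ is determined by $\tilde c_\rho(t)$. Since two close points of $K$ share a piece, there is $0<\varrho<\min(1,r_I)/10$ such that
\begin{equation}\label{eq:sep}
\rho,\rho'\in\Lambda_{x,t},\quad\sup_{0\le s\le t}\dist(c_\rho(s),c_{\rho'}(s))<\varrho\quad\Longrightarrow\quad\rho=\rho'.
\end{equation}

For $z,z'\in\widetilde X$, let $\mathsf w(z,z')=\exp(-\int\operatorname{tr}U^+)$, the integral being taken along the geodesic from $z$ to $z'$. We need three standard facts.
\begin{enumerate}
\item[(a)] $\mathsf w$ is multiplicative along geodesics, $\mathsf w(z,z')\le\e^{-\lambda_-\dist(z,z')}$, and $w_t(\rho)$ is comparable to $\mathsf w(\tilde c_\rho(0),\tilde c_\rho(t))$.
\item[(b)] Moving $z$ and $z'$ by at most $R$ changes $\mathsf w(z,z')$ by a factor at most $C_R$. This holds for any H\"older potential, see \cite[Lemma 3.2]{PPS}.
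\item[(c)] For all $z$ and $s$, the sum of $\mathsf w(z,z')$ over the lifts $z'$ of $x$ with $|\dist(z,z')-s|\le R$ is at most $C_R$.
\end{enumerate}
To get (c), use (b) to compare the sum with an integral, and note that the Jacobian of polar coordinates at $z$ is $O(1/\mathsf w(z,\cdot))$. These facts, and the exponential volume bound in $\widetilde X$, give
\begin{equation}\label{eq:weights}
\sum_{\rho\in\Lambda_{x,t}}w_t(\rho)\le C,\qquad w_t\le C\e^{-\lambda_-t},\qquad|\Lambda_{x,t}|\le\e^{Ct}.
\end{equation}

The next lemma will identify the covariance. It is a version of \cite[Lemma 3.9]{IR}.

\begin{lem}\label{lem:equi}
Let $b_0$ be continuous and supported in the interior of $K$, and let $G\in C(S^*X)$. Then, uniformly in $x$,
$$\sum_{\rho\in\Lambda_{x,t}}w_t(\rho)|b_0(\rho)|^2G(\Phi^t\rho)\underset{t\to\infty}\longrightarrow\frac{\int|b_0|^2dv_{g_{t_0}}}{\Vol(X)}\int_{S_x^*X}G\,d\sigma .$$
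\end{lem}

\begin{proof}
Integrating the left-hand side against $\chi\in C(X)$ gives $\int|b_0|^2(\chi G)\circ\Phi^t\,dv_{g_{t_0}}$. As $\Lambda$ is transverse to $E^-$, mixing implies that this tends to $\int|b_0|^2dv_{g_{t_0}}$ times the Liouville average of $\chi G$, see \cite{Sc1}. So the convergence holds weakly in $x$. Lemma \ref{lem:contract} and the H\"older continuity of $U^+$ show that $b_0$, $G\circ\Phi^t$ and $\log w_t$ have moduli of continuity for $g_t$ which do not depend on $t$. By \eqref{eq:weights}, the left-hand side is thus bounded and equicontinuous in $x$, and the convergence is uniform.
\end{proof}

\subsection{Counting partner rays}
For $\br=(\rho_1,\dots,\rho_n)\in\Lambda_{x,t}^n$, put $W(\br)=\prod_iw_t(\rho_i)$. Given $B>0$, we call two nonempty tuples $\br,\br'$ \emph{partners} if the sets $\bigcup_ic_{\rho_i}([0,t])$ and $\bigcup_ic_{\rho'_i}([0,t])$ are at Hausdorff distance at most $t^{-B}$ in $X$.

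\begin{prop}\label{prop:count}
There is $B\ge100$, depending only on $(X,g)$, such that for all $n,n'\ge1$, $x\in X$ and $t\ge t_0$,
$$\sum W(\br)^{1/2}W(\br')^{1/2}\le C_{n,n'}\,t^{-1},$$
where the sum runs over the partners $(\br,\br')\in\Lambda_{x,t}^n\times\Lambda_{x,t}^{n'}$ which are not rearrangements of each other.
\end{prop}

We will use the following elementary fact about two geodesic arcs of length at most $\varrho$.
\begin{enumerate}
\item[(d)] If the first arc spends a time at least $l$ within distance $r$ of the second, then they have unit tangent vectors which agree up to a sign and an error $O(r/l)$.
\end{enumerate}
Indeed, the first arc then has two points at least $l$ apart which are both $r$-close to the second arc.

\begin{proof}[Proof of Proposition \ref{prop:count}]
Constants $C$ may depend on $n,n'$. By \eqref{eq:weights}, we may assume that $t$ is large in terms of $n,n'$. Set
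$$D=15+9\lambda_+/\lambda_-,\qquad\ell=(3+130D)\lambda_-^{-1}\log t,\qquad r_1=\e^{-10D\lambda_+\ell},\quad r_2=r_1^2,\quad r_3=r_1^3 .$$
Define $B$ by $t^{-B}=r_3^2t^{-2}$. It depends only on $\lambda_+/\lambda_-$.

\smallskip
\textbf{Step 1: Closeness in phase space.}
If $\br,\br'$ are partners, then
\begin{equation}\label{eq:close}
\text{every }\Phi^\tau\rho'_j,\ \tau\in[0,t],\text{ is within }r_3\text{ of some }\pm\Phi^s\rho_i\text{ with }s\in[0,t].
\end{equation}
To see this, take a subinterval of $[0,t]$ of length $r_3/2$ containing $\tau$, and cut the rays of $\br$ into $O(t)$ arcs of length at most $\varrho$. During this subinterval, $c_{\rho'_j}$ spends a time at least $r_3/(Ct)$ within $t^{-B}$ of one of the arcs. Then (d) applies, with an error $O(r_3/t)$.

\smallskip
\textbf{Step 2: Returns are unlikely.}
Fix $\rho_0\in K$ whose base point is nearest to $x$, and let $I=[-3\ell,t+3\ell]$. A \emph{return} of $\br$ is a pair $(i,s)\in\{1,\dots,n\}\times I$ such that
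$$\dist(\Phi^s\rho_i,\pm\Phi^{s'}\rho_{i'})\le r_1$$
for some sign and some $s'\in I$, with either $0\le i'<i$, or $i'=i$ and $s'\le s-\varrho$. Let $k_i$ be the largest number of returns $(i,s)$ whose times are at least $\ell$ apart. It depends only on $\rho_0,\dots,\rho_i$. Put $k(\br)=\sum_ik_i$. We claim that
\begin{equation}\label{eq:returns}
\sum_{k(\br)=k}W(\br)\le Ct^{-12k}.
\end{equation}

First we move each return $(i,s)$ to a convenient time. We show that there are $\tau\in[\ell,t-\ell]$ with $|\tau-s|\le3D\ell$, and $s''\in[-7\ell,t+7\ell]$, such that
\begin{equation}\label{eq:normal}
\dist(\Phi^\tau\rho_i,\pm\Phi^{s''}\rho_{i'})\le\e^{-2\lambda_+\ell},\qquad\text{and }s''\le\tau-(D-8)\ell\text{ if }i'=i.
\end{equation}
If $i'<i$ or $s-s'\ge D\ell$, take for $\tau$ the point of $[\ell,t-\ell]$ nearest to $s$, and apply $\Phi^{\tau-s}$, noting that $|\tau-s|\le4\ell$. Otherwise $i'=i$ and $l:=s-s'\in[\varrho,D\ell]$. The sign cannot be $-$, since $\Phi^{s-l/2}\rho_i$ would then be close to its own opposite. So the ray is nearly periodic:
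$$\dist(\Phi^u\rho_i,\Phi^{u-l}\rho_i)\le r_1\e^{5D\lambda_+\ell}\qquad\text{for }|u-s|\le5D\ell.$$
Take for $\tau$ the point of $[2D\ell,t-\ell]$ nearest to $s$, and let $\tau-s''$ be a multiple of $l$ lying in $[D\ell,2D\ell]$. Adding $O(\ell)$ of the above inequalities gives \eqref{eq:normal}.

Fix $\rho_1,\dots,\rho_{i-1}$ and the piece of $\rho_i$. Let $z(u)$ be a lift of $x$ nearest to $\tilde c_{\rho_i}(u)$. Call $(\lfloor\tau\rfloor,\lfloor s''\rfloor,i',\pm)$ the \emph{label} of the return; there are at most $Ct^2$ labels. We claim that \emph{the label and $z(\tau)$ leave $O(1)$ possibilities for $z(\tau+\ell)$}.

If $i'<i$, then by \eqref{eq:normal} the ray of $\rho_i$ stays, during $[\tau,\tau+\ell]$, within $\e^{-\lambda_+\ell}$ of a segment of $c_{\rho_{i'}}$ which is known up to a bounded time shift. This segment has $O(1)$ lifts starting at bounded distance from $z(\tau)$, and the claim follows. If $i'=i$, choose $\rho^*$ in the same piece, depending only on $\lfloor\tau\rfloor$ and $z(\tau)$, such that $\tilde c_{\rho^*}(\lfloor\tau\rfloor)$ is within $\operatorname{diam}X+1$ of $z(\tau)$. Apply Lemma \ref{lem:contract} at time $\max(s'',t_0)$, and then flow back for a time at most $7\ell+t_0$. For some $u=O(1)$, we get
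$$\dist(\Phi^{s''}\rho_i,\Phi^{s''+u}\rho^*)\le C\e^{-\lambda_-(D-15)\ell+7\lambda_+\ell}=C\e^{-2\lambda_+\ell}.$$
We conclude as before, with $\rho^*$ in place of $\rho_{i'}$.

Among $k_i$ returns at least $\ell$ apart, keep $m=\lceil k_i/(10D)\rceil$ which are at least $8D\ell$ apart. They give disjoint intervals $[\tau_a,\tau_a+\ell]\subset[0,t]$, $1\le a\le m$, which we list in increasing order. With the conventions $\tau_0=-\ell$ and $\tau_{m+1}=t$, (a) and (b) yield
$$w_t(\rho_i)\le C^{m+1}\e^{-\lambda_-\ell m}\prod_{a=0}^m\mathsf w\big(z(\tau_a+\ell),z(\tau_{a+1})\big).$$
The point $z(t)$ determines $\rho_i$, and there are $O(1)$ possibilities for $z(0)$. Sum over the labels, over the points $z(\tau_{a+1})$ using (c), and over the points $z(\tau_a+\ell)$ using the claim. The $\rho_i$ with a given value of $k_i$ thus have total weight at most
$$C(Ct^2\e^{-\lambda_-\ell})^m\le Ct^{-130Dm}\le Ct^{-13k_i}.$$
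Summing successively over $\rho_n,\dots,\rho_1$, and then over the at most $(k+1)^n$ choices of $(k_i)$, proves \eqref{eq:returns}.

\smallskip
\textbf{Step 3: Few returns allow few partners.}
Let $\br,\br'$ be partners, with $k(\br)=k$ and $k(\br')=k'$. We follow each entry $\rho'$ of $\br'$ along the rays of $\br$, starting at time $\tau_0=0$. Given $\tau_a$, use \eqref{eq:close} to choose $i_a$, $s_a\in[0,t]$ and a sign $e_a$ such that $\Phi^{\tau_a}\rho'$ is within $r_3$ of $e_a\Phi^{s_a}\rho_{i_a}$. For $\tau\ge\tau_a$, we call
$$e_a\Phi^{s(\tau)}\rho_{i_a},\qquad s(\tau)=s_a+e_a(\tau-\tau_a),$$
the \emph{guide}. Let $\tau_{a+1}$ be the first time at which the guide is at distance $r_2$ from $\Phi^\tau\rho'$, or $s(\tau)\in\partial I$. If $\tau_{a+1}\le t$, we call it a \emph{switch} and we continue with a new guide. Note that $\tau_{a+1}\ge\tau_a+3\ell$.

Suppose that, at a time $\tau\in[\tau_a+1,\min(\tau_{a+1},t)]$, \eqref{eq:close} provides a pair $(i,\tilde s)$ with $i=i_a$ and $|\tilde s-s(\tau)|<\varrho$. Its sign is then $e_a$. The arc $c_{\rho'}([\tau_a,\tau])$ and the arc of $c_{\rho_i}$ from $s_a$ to $\tilde s$ have lifts to $\widetilde X$ whose endpoints are $r_3$-close. Geodesics of $\widetilde X$ are minimizing, so comparing lengths gives
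\begin{equation}\label{eq:nodrift}
|\tilde s-s(\tau)|\le2r_3 .
\end{equation}
The guide is then within $3r_3$ of $\Phi^\tau\rho'$, and $s(\tau)\notin\partial I$. So $\tau$ is not a switch.

It follows that, at a switch, the old and the new guide either belong to different entries of $\br$, or have times at least $\varrho$ apart. They are $2r_2$-close, so one of them is at a return of $\br$. Mark $k$ returns realizing $k(\br)$. By maximality, every return is within time $\ell$ of a marked return on the same ray, and we assign the switch to such a marked return.

Order the switches $(j,\tau)$ of all the entries $\rho'_j$ lexicographically. If $(j,\tau)<(j',\tau')$ are assigned to the same marked return, then $\Phi^{\tau'}\rho'_{j'}$ is within $2r_2\e^{2\lambda_+\ell}\le r_1$ of $\pm\Phi^{\tau+u}\rho'_j$ for some $|u|\le2\ell$. Switches on one ray are at least $3\ell$ apart, so $(j',\tau')$ is a return of $\br'$. Hence \emph{there are at most $k+k'$ switches in total}.

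By \eqref{eq:sep}, $\rho'$ is determined by the list of the $(\tau_a,i_a,s_a,e_a)$, with times rounded to precision $\varrho/10$. There are at most $(Ct^3)^m$ such lists with $m\ge1$ switches. There are at most $C\ell$ with no switch, since then $s_0\in[0,t]$ and $s_0+e_0t\in I$. Therefore
\begin{equation}\label{eq:partners}
\br\text{ has at most }C\ell^{n'}t^{4(k+k')}\text{ partners }\br'\text{ with }k(\br')=k'.
\end{equation}

\smallskip
\textbf{Step 4: Conclusion.}
Suppose that $k=k'=0$, so that there is no switch. As $\br$ has no return, \eqref{eq:nodrift} applies at $\tau=t$, and gives $s_0+e_0t\in[-2r_3,t+2r_3]$. If $e_0=+$, then $s_0\le2r_3$, and $\rho'=\rho_{i_0}$ by \eqref{eq:sep}. If $e_0=-$, then $\Phi^t\rho'$ is within $2r_2$ of $-\rho_{i_0}$. The base points of $\rho_{i_0}$, and hence of $\rho_0$, are then within $2r_2$ of $x$. Since $\Lambda$ is a graph, $\Phi^t\rho'$ is within $Cr_2$ of $-\rho_0$, which contradicts $k'=0$.

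So every entry of $\br'$ is an entry of $\br$, and conversely by symmetry. A tuple without returns has distinct entries, so $\br'$ is a rearrangement of $\br$.

For $(k,k')\ne(0,0)$, we use the Cauchy--Schwarz inequality, \eqref{eq:returns}, \eqref{eq:partners}, and the same bounds with $\br$ and $\br'$ exchanged. The corresponding part of the sum is at most
$$C\ell^{n+n'}t^{4(k+k')}t^{-6(k+k')}.$$
Summing over $k+k'\ge1$ proves the proposition.
\end{proof}

\section{WKB Ansatz for polynomial times}\label{sec:WKB}

With $B$ as in Proposition \ref{prop:count}, we set
$$L=h^{-\min(\beta,\varepsilon_0)/100},\qquad T=h^{-\kappa}=L^{1/(4B)},\qquad\gamma=Lh^{-\beta/2},\qquad\mu=h^\beta L^{-2}.$$
Thus $c_X=1/(400B)$. Hypothesis \ref{H2} forces $5\beta+3\varepsilon_0\le2$, hence $1-2\beta\ge\varepsilon_0$ and
\begin{equation}\label{eq:small}
(h+\delta)\mu^{-2}\le2L^4h^{\varepsilon_0}.
\end{equation}

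By Hypothesis \ref{H1}, each $\supp q_j$ contains a ball of radius $ch^\beta$. So a ball of radius $Ch^\beta$ meets only $O(1)$ supports. Let $m_j(t,\rho)$ be the time that $\Phi^s\rho$, $s\in[0,t]$, spends within $h^\beta$ of $\supp q_j$. For $t\ge1$,
\begin{equation}\label{eq:occup}
m_j\le Cth^\beta,\qquad\sum_jm_j\le Ct,\qquad|\{j;\,m_j>0\}|\le Cth^{-\beta}.
\end{equation}
For each $j$, we fix a point $x_j\in\pi(\supp q_j)$.

\subsection{Extracting a weak Gaussian noise}
The following splitting is in the spirit of the Bernoulli decompositions of \cite{AGKW}. Let $\eta=h\gamma/\delta$. By Hypothesis \ref{H2}, $\eta\le Lh^{\varepsilon_0/2}$.

Let $\nu$ be the law of $\omega_j$, so that $\nu\ge c\mathbf 1_Idx$ for some interval $I$. Let $I'$ be the middle half of $I$, and let $\nu_1$ be the convolution of $c\mathbf 1_{I'}dx$ with the centred Gaussian law of variance $\eta^2$. It has density at most $c$, mass $p_0=c|I'|\le1/2$, and mass $O(h^\infty)$ outside $I$. In particular, $\nu-\mathbf 1_I\nu_1$ is a positive measure. Changing the law of $\omega$ by $O(h^\infty)$ in total variation, we may therefore assume that
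\begin{equation}\label{eq:split}
\omega_j=\omega'_j+\eta\,\mathbf 1_{j\in J^*}\,\zeta_j .
\end{equation}
Here the $\omega_j'$ are bounded, each $j$ belongs to $J^*$ independently with probability $p_0$, and the $\zeta_j$ are independent standard Gaussian variables, independent of $(J^*,\omega')$.

With probability $1-O(h^\infty)$, we have
\begin{equation}\label{eq:good}
\left|\int_0^s\Big(\sum_{j\in J^*}q_j-p_0\sum_{j\in J_h}q_j\Big)(\Phi^u\rho)\,du\right|\le h^{\beta/4}\qquad\text{for all }\rho\in S^*X,\ s\in[0,1].
\end{equation}
Indeed, this is a sum of $O(h^{-\beta})$ independent centred terms of size $O(h^\beta)$. We apply Hoeffding's inequality on a net of polynomial cardinality in $(\rho,s)$.

\emph{From now on we fix $(J^*,\omega')$ satisfying \eqref{eq:good}.} All estimates are uniform in this choice, and $\E$ is the expectation over $\zeta\in\R^{J^*}$. We write $Y=O_*(r)$ if $\E|Y|^p\le C_pr^p$ for every $p<\infty$.

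We have $\exp(|\omega|_\infty)=O_*(1)$, because $\eta\log|J_h|\to0$. Moreover $\|Q_\omega-Q_\omega^*\|\le Ch^{1-2\beta}|\omega|_\infty$. So the propagator $U(t)=\e^{-itP/h}$ has norm at most $\exp(Cth^{\varepsilon_0}|\omega|_\infty)$ on $L^2$. Since it commutes with the elliptic operator $P$, we get, for every $k$,
\begin{equation}\label{eq:U}
\|U(t)\|_{H^k_h\to H^k_h}=O_*(1),\qquad0\le t\le T.
\end{equation}
For the original bounded variables $\omega_j$, these norms are deterministically $O(1)$.

\subsection{The initial time interval}
Caustics may occur before time $t_0$. To avoid them, put $U_0(t)=\e^{-itP_0/h}$, $t^-=\max(t_0-t,0)$, and $v(t)=U_0(t^-)u(t)$. Then $v(t)=u(t)$ for $t\ge t_0$, and
\begin{equation}\label{eq:v}
ih\partial_tv=\big(\iota P_0+\delta Q(t)\big)v,\qquad\iota=\mathbf 1_{t>t_0},\quad Q(t)=U_0(t^-)Q_\omega U_0(-t^-).
\end{equation}
For $t\le t_0$, we give $\pi_t,g_t,\varphi_t,w_t$ their values at time $t_0$. For a function $b$ on $\Lambda$, we write $(\pi_t)_*b(x)=\sum_{\pi_t\rho=x}b(\rho)$. The unperturbed propagation of a Lagrangian state for a fixed time gives
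$$v(0)=(\pi_{t_0})_*\big(b\,\e^{i\varphi_{t_0}/h}\big)+O_{C^\infty}(h^\infty).$$
Here $b=b_0+O_{C^\infty}(h)$ is supported above $\supp a$ and includes the Maslov factors, and $\int|b_0|^2dv_{g_{t_0}}=\|a\|^2_{L^2}$.

Let $\chi_0\in C_c^\infty(\R)$ equal $1$ near $[0,2]$. For $t\le t_0$, Egorov's theorem shows that $Q(t)\chi_0(P_0)$ is pseudo-differential, with symbol in the class $S_\beta$ (each derivative costs $h^{-\beta}$). Near $S^*X$, its symbol is $q_\omega\circ\Phi^{-t^-}$ modulo $h^{1-2\beta}S_\beta$. Its local symbols are linear in $\omega$, with seminorms $O(|\omega|_\infty)$.

Let $Q^\flat(t)$ be $Q(t)\chi_0(P_0)$ for $t\le t_0$, and $Q_\omega$ for $t>t_0$, with the kernel smoothly cut off at distance $\mu$ from the diagonal. By \eqref{eq:small}, $\mu$ exceeds $h^{1-\beta}$ by a power of $h$. The cut-off therefore changes the operator by $O(h^\infty|\omega|_\infty)$ on $L^2$. It does not change a potential.

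\subsection{Controlling derivatives}
For a function $A$ on $[0,T]\times\Lambda$ and a scale $r>0$, put
$$|A|_{k,r}(t,\rho)=\max_{i\le k}r^i|\nabla^iA(t,\rho)|_{g_t}.$$
Time derivatives and time integrals on $\Lambda$ are taken at fixed $\rho$. Estimates of the following kind are classical for expanding Lagrangian manifolds, see \cite{AN}. Polynomial losses in time are enough for us.

\begin{lem}\label{lem:deriv}
For $k\ge2$ and $t\le T$, we have $|\nabla^k\varphi_t|\le C_kT^{2(k-2)}$. For $r\le h^\beta$, and for $A$ with values in any normed space,
\begin{equation}\label{eq:integ}
\Big|\int_0^tA\,ds\Big|_{k,r}(t,\rho)\le C_k\int_0^t|A|_{k,r}(s,\rho)\,ds .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:expand}, the $g_t$-norm of a fixed covariant tensor does not increase with $t$. So the norm of a time-dependent covariant tensor is bounded by its initial norm plus the integral of the norm of its time derivative.

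For $t>t_0$, $\partial_t\nabla^k\varphi_t$ is the Lie derivative of $\nabla^k\varphi$ along $\nabla\varphi$. Differentiate $\frac12|\nabla\varphi|^2=\frac12$ covariantly $k\ge3$ times. Up to curvature terms, the terms containing $\nabla^{k+1}\varphi$ or $\nabla^k\varphi$ form exactly this Lie derivative. Hence
$$|\partial_t\nabla^k\varphi_t|\le C\sum_{\substack{i+j=k+2\\ i,j\ge3}}|\nabla^i\varphi_t||\nabla^j\varphi_t|+C\sum_{1\le j<k}|\nabla^j\varphi_t| .$$
By induction, $|\nabla^k\varphi_t|\le C_kT^{2k-5}$ for $k\ge3$.

The time derivative of the Levi-Civita connection of $g_t$ is linear in $\nabla^3\varphi_t$. Thus, for any function $A'$,
$$|[\partial_t,\nabla^k]A'|\le C_k\sum_{1\le i<k}T^{2(k-i)}|\nabla^iA'|.$$
We apply this to $A'=\int_0^tA\,ds$. Since $T^3r\le1$, \eqref{eq:integ} follows by induction on $k$.
\end{proof}

Let $\cS_0$ be the class of deterministic functions or tensors with $|A|_{k,h^\beta}\le C_k$ for all $k$. The lemma gives $\nabla^2\varphi_t\in\cS_0$ and $\log w_t\in T\cS_0$.

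\subsection{The phases}
Given a real function $\psi\in T\delta\cS_0$, push the covector $d_\rho(\varphi_t+\psi)$ to $T^*X$ by $\pi_t$, and apply $\Phi^{-t^-}$. Call the result $\rho^\psi_t$. Then $\rho_t^0=\Phi^t\rho$, and
\begin{equation}\label{eq:shadow}
\dist(\rho_t^\psi,\Phi^t\rho)\le CT\delta h^{-\beta}\le CTh^{\beta+\varepsilon_0}.
\end{equation}
The differential of $\rho\mapsto\rho_t^\psi$ belongs to $\cS_0$, so composition with this map sends $S_\beta$ into $\cS_0$. Let
$$\mathcal N(\psi)=\tfrac\iota2|\nabla\psi|^2+\delta q_{\omega'}(\rho_t^\psi).$$
Since $\delta h^{-2\beta}\le h^{\varepsilon_0}$, we have $\mathcal N(\psi)\in\delta\cS_0$. If $\psi,\psi'\in T\delta\cS_0$ and $\psi-\psi'\in r\cS_0$, then $\mathcal N(\psi)-\mathcal N(\psi')\in Th^{\varepsilon_0}r\cS_0$. By \eqref{eq:integ}, each iteration of $\psi\mapsto-\int_0^t\mathcal N(\psi)ds$ therefore gains a factor $T^2h^{\varepsilon_0}$. Starting from $0$, finitely many iterations give $\psi\in T\delta\cS_0$ with
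\begin{equation}\label{eq:HJ}
\psi|_{t=0}=0,\qquad\partial_t\psi+\mathcal N(\psi)\in h^2\cS_0 .
\end{equation}
We fix this $\psi$, which does not depend on $\zeta$, and put $\Psi=\varphi_t+\psi$. The random phase is
$$\Theta=\theta\cdot\zeta,\qquad\theta_j(t,\rho)=-\gamma\int_0^tq_j(\rho_s^\psi)\,ds,\quad j\in J^*.$$
By \eqref{eq:integ} and \eqref{eq:shadow}, $|\theta_j|_{k,h^\beta}\le C_k\gamma m_j$. So \eqref{eq:occup} gives
\begin{equation}\label{eq:theta}
\Big(\sum_j|\theta_j|^2_{k,h^\beta}\Big)^{1/2}\le C_kLT .
\end{equation}

\subsection{The amplitudes}
All the amplitudes below are entire functions of $\zeta\in\C^{J^*}$, of exponential type. For such a function we set
$$\|A\|_p=\Big(\E\sup_{z\in\C^{J^*},\,|z|\le1}|A(\zeta+z)|^p\Big)^{1/p}.$$
For a real vector $\vartheta\neq0$, shifting the Gaussian integral by $i\vartheta/|\vartheta|$ gives
\begin{equation}\label{eq:shift}
\big|\E\big[A(\zeta)\e^{i\vartheta\cdot\zeta}\big]\big|\le\e^{1/2-|\vartheta|}\|A\|_1 .
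\end{equation}

Let $\cS$ be the class of functions $A(t,\rho,\zeta)$ such that $\mu^k\|\nabla^kA(t,\rho,\cdot)\|_p\le C_{k,p}$ for all $k,p$. It is an algebra by H\"older's inequality. It contains $\cS_0$, and it contains $\mu\nabla\Theta$ by \eqref{eq:theta}. By \eqref{eq:integ}, integration in time maps $\cS$ into $T\cS$. Our Ansatz is
$$\cW A(t)=(\pi_t)_*\big(w_t^{1/2}\,\e^{i\Psi/h+i\Theta}A\big).$$

\begin{lem}\label{lem:WKB}
There is a linear operator $\cR:\cS\to L^4h^{\varepsilon_0}\cS$, which acts at fixed time and enlarges supports by $O(\mu)$, such that, for $A$ supported in $K$,
$$\big(ih\partial_t-\iota P_0-\delta Q^\flat(t)\big)\cW A=ih\,\cW(\partial_tA-\cR A).$$
\end{lem}

\begin{proof}
Let $\Delta_w=w_t^{-1/2}\Delta w_t^{1/2}$. For any function $G$, the operator $ih\partial_t-\iota P_0$ acts on $(\pi_t)_*(w_t^{1/2}\e^{i\varphi_t/h}G)$ by replacing $G$ with $ih\partial_tG+\frac\iota2h^2\Delta_wG$. Take $G=\e^{i\psi/h}H$ with $H=\e^{i\Theta}A$. We obtain $\e^{i\psi/h}$ times
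$$ih\partial_tH-\big(\partial_t\psi+\tfrac\iota2|\nabla\psi|^2\big)H+ih\iota\Big(\nabla\psi\cdot\nabla H+\tfrac12(\Delta\psi+\nabla\log w_t\cdot\nabla\psi)H-\tfrac{ih}2\Delta_wH\Big).$$
Each derivative of $H$ costs $\mu^{-1}$. By \eqref{eq:small}, the last bracket thus lies in $\e^{i\Theta}L^4h^{\varepsilon_0}\cS$.

Since its kernel is supported near the diagonal, $Q^\flat(t)$ acts separately on each branch of $\pi_t$. If it is a potential, it multiplies $A$ by $q_\omega(\rho_t^\psi)$. Otherwise, work in a chart, let $\sigma_\omega$ be its local symbol, and write $\Psi(x)-\Psi(y)=(x-y)\cdot\Xi(x,y)$, where $\Xi$ is the average of $d\Psi$ on the segment $[x,y]$. Then $Q^\flat(t)$ replaces $A(x)$ with
$$\frac1{(2\pi h)^d}\iint\e^{\frac ih(x-y)\cdot\xi}\sigma_\omega\big(x,\xi+\Xi(x,y)\big)\chi_\mu(x,y)\Big(\frac{w_t(y)}{w_t(x)}\Big)^{1/2}\e^{i\Theta(y)-i\Theta(x)}A(y)\,dy\,d\xi,$$
where $\chi_\mu$ is the cut-off. On its support, the ratio of weights is bounded, and $|\theta(y)-\theta(x)|\le C$ by \eqref{eq:theta}. So the amplitude of this integral is bounded in every norm $\|\cdot\|_p$, it decays rapidly in $\xi$, and each derivative in $(x,y,\xi)$ costs at most $\mu^{-1}$. The stationary phase expansion, which is valid for amplitudes with values in a normed space, shows that the integral equals $q_\omega(\rho_t^\psi)A$ modulo $h\mu^{-2}\cS$. The remainder contributes an element of $\delta\mu^{-2}\cS$ to $\cR A$.

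Finally, \eqref{eq:split} gives $\delta q_\omega(\rho_t^\psi)=\delta q_{\omega'}(\rho_t^\psi)-h\partial_t\Theta$. So the leading terms cancel by \eqref{eq:HJ}, up to an element of $h^2\cS$.
\end{proof}

Fix $N\ge4(d+1)/\varepsilon_0$. Define
$$A_0=b,\qquad A_{k+1}=\int_0^t\cR A_k\,ds,\qquad A^N=\sum_{k<N}A_k,\qquad v^N=\cW A^N.$$
Since $TL^4h^{\varepsilon_0}\le h^{\varepsilon_0/2}$, we have $A_k\in h^{k\varepsilon_0/2}\cS$. These amplitudes are supported in a fixed compact subset of the interior of $K$. We have $v^N(0)=v(0)+O(h^\infty)$, and
\begin{equation}\label{eq:resid}
\big(ih\partial_t-\iota P_0-\delta Q^\flat(t)\big)v^N\in h\,T^{-1}h^{N\varepsilon_0/2}\,\cW\cS .
\end{equation}

\section{Decorrelation of the phases}\label{sec:dec}

\begin{lem}\label{lem:dec}
Let $t_0\le t\le T$, $\br\in\Lambda^n_{x,t}$ and $\br'\in\Lambda_{x,t}^{n'}$, with $n+n'\ge1$. Suppose that one of the tuples is empty, or that they are not partners. Then, for $h$ small in terms of $n+n'$,
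$$\Big|\sum_i\theta(t,\rho_i)-\sum_i\theta(t,\rho'_i)\Big|\ge L^{1/2}.$$
\end{lem}

\begin{proof}
Put $r=L^{-1/4}=T^{-B}\le t^{-B}$. Up to exchanging the tuples, some point $x_0$ on a ray of $\br$ is at distance more than $r$ from all the rays of $\br'$, the rays being restricted to $[0,t]$. Let $\chi=\max(0,1-2\dist(\cdot,x_0)/r)$. For every $\rho$,
$$-\frac1\gamma\sum_{j\in J^*}\chi(x_j)\theta_j(t,\rho)=p_0\int_0^t\chi(c_\rho(s))\sum_{j\in J_h}q_j(\Phi^s\rho)\,ds+O\big(T^2h^{\varepsilon_0}+Th^{\beta/4}r^{-1}\big).$$
Here we replaced $\rho_s^\psi$ with $\Phi^s\rho$ using \eqref{eq:shadow}, and $\chi(x_j)$ with $\chi(c_\rho(s))$. We then integrated by parts on unit intervals and used \eqref{eq:good}. The error is $o(r)$.

By Hypothesis \ref{H1}, the integral is nonnegative for every $\rho_i$, and it is at least $cr$ for one of them. It vanishes for every $\rho_i'$. So the vector in the statement has a scalar product of modulus at least $c\gamma r$ with $(\chi(x_j))_j$. By \eqref{eq:occup}, it has $O(Th^{-\beta})$ nonzero coordinates. By the Cauchy--Schwarz inequality, its norm is at least $c\gamma rh^{\beta/2}T^{-1/2}=cL^{3/4}T^{-1/2}$.
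\end{proof}

\begin{prop}\label{prop:mom}
Let $t_0\le t\le T$ and $\Sigma=\sum_{\rho\in\Lambda_{x,t}}w_t(\rho)^{1/2}\alpha_\rho(\zeta)\,\e^{i\Theta(t,\rho)}$.
\begin{enumerate}
\item For every $n\ge1$, $\E|\Sigma|^{2n}\le C_n\max_\rho\|\alpha_\rho\|_{2n}^{2n}$.
\item If the $\alpha_\rho$ are deterministic and bounded, then for $n+n'\ge1$,
$$\E\big[\Sigma^n\overline\Sigma^{n'}\big]=\mathbf 1_{n=n'}\,n!\Big(\sum_\rho w_t(\rho)|\alpha_\rho|^2\Big)^n+O(t^{-1}).$$
\end{enumerate}
\end{prop}

\begin{proof}
Expand the moment as a sum over pairs $(\br,\br')$. For real $\zeta$, the conjugate of $\alpha_\rho(\zeta)$ is the entire function $\overline{\alpha_\rho(\bar\zeta)}$, which has the same norms. Consider the pairs covered by Lemma \ref{lem:dec}. By \eqref{eq:shift} and \eqref{eq:weights}, they contribute at most $\exp(C(n+n')T-L^{1/2})=O(h^\infty)$ times the product of the norms of the coefficients. The partners which are not rearrangements have total weight $O(t^{-1})$, by Proposition \ref{prop:count}.

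Rearrangements occur only if $n=n'$, and their phases cancel. By \eqref{eq:weights}, their total weight is bounded, which proves (1). The tuples with a repeated entry have total weight $O(\e^{-\lambda_-t})$, and each of the others has $n!$ rearrangements. This proves (2).
\end{proof}

We can now justify the Ansatz.

\begin{prop}\label{prop:approx}
Uniformly in $t\in[t_0,T]$, for all $k$ and all $\varepsilon>0$,
$$\|(h\nabla)^k(u(t)-v^N(t))\|_{L^\infty}=O_*(h),\qquad\|v^N(t)\|_{L^\infty}=O_*(h^{-\varepsilon}).$$
\end{prop}

\begin{proof}
Let $A\in\cS$ be supported in $K$. Then $\cW A(t,x)=O_*(1)$, uniformly in $t$ and $x$. For $t\ge t_0$ this is Proposition \ref{prop:mom}, and for $t\le t_0$ the sum has boundedly many terms. Semiclassical derivatives of $\cW A$ are of the same form. Integrating in $x$, we get
\begin{equation}\label{eq:Lp}
\|(h\nabla)^k\cW A(t)\|_{L^p(X)}=O_*(1),\qquad p<\infty .
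\end{equation}
The bound on $\|v^N\|_{L^\infty}$ follows by Sobolev embedding, with $p$ large.

For $t\le t_0$, nonstationary phase gives $\|(1-\chi_0(P_0))v^N\|_{L^2}=O_*(h^\infty)$. Hence $\|(Q(t)-Q^\flat(t))v^N\|_{L^2}=O_*(h^\infty)$ for all $t\le T$. Duhamel's formula for \eqref{eq:v}, together with \eqref{eq:U}, \eqref{eq:resid} and \eqref{eq:Lp}, now yields
$$\|u(t)-v^N(t)\|_{L^2}=O_*(h^{N\varepsilon_0/2}).$$
Both functions are $O_*(1)$ in every $H_h^k$. By interpolation, their difference is $O_*(h^{d+1})$ in every $H^k_h$. We conclude by Sobolev embedding.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{A fixed point}
\begin{proof}[Proof of Theorem \ref{th:fixed}]
Let $t=t_h$. For $\rho\in\Lambda_{x,t}$, let $\xi_\rho\in\mathbb S^{d-1}$ represent $\Phi^t\rho$ in the frame. Taylor expansion on each branch of $\pi_t$ gives
$$v^N(t)(\exp_x(hy))=\sum_{\rho\in\Lambda_{x,t}}w_t(\rho)^{1/2}\e^{i\Psi(t,\rho)/h+i\Theta(t,\rho)}\big(b_0(\rho)\e^{i\xi_\rho\cdot y}+R_\rho(y,\zeta)\big).$$
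Locally uniformly in $y$, the remainder $R_\rho$ and its derivatives in $y$ are $O(h^{\varepsilon_0/2})$ in every norm $\|\cdot\|_p$. Indeed, $\varphi_t/h$ varies by $\xi_\rho\cdot y+O(h)$, $\psi/h$ by $O(Th^{\beta+\varepsilon_0})$, and $\Theta$, $\log w_t$ and $A^N$ by $O(h/\mu)$, while $A^N-b_0\in h^{\varepsilon_0/2}\cS$.

Let $F_0(y)$ be the same sum without the remainders. By Proposition \ref{prop:mom}(1), Sobolev embedding and Proposition \ref{prop:approx}, $u_{t,x}-F_0\to0$ in probability in $C^\infty(\R^d)$. Proposition \ref{prop:mom}(1) also bounds the expected Sobolev norms of $F_0$ on every ball, so the laws of $F_0$ are tight.

Consider a linear combination $\Sigma=\sum_lz_lF_0(y_l)$ with $z_l\in\C$. Proposition \ref{prop:mom}(2) and Lemma \ref{lem:equi} give
$$\E\big[\Sigma^n\overline\Sigma^{n'}\big]\longrightarrow\mathbf 1_{n=n'}\,n!\left(\lambda_a\int_{\mathbb S^{d-1}}\Big|\sum_lz_l\e^{i\xi\cdot y_l}\Big|^2d\sigma(\xi)\right)^n.$$
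These are the moments of the corresponding combination of values of $\BGF_{\lambda_a}$, and they determine its law. So the finite-dimensional distributions converge, and $u_{t,x}\to\BGF_{\lambda_a}$ in law. This holds for any choice of $(J^*,\omega')$ satisfying \eqref{eq:good}, hence uniformly in that choice. Averaging over $(J^*,\omega')$ proves the theorem.
\end{proof}

\subsection{A random point}
The remaining ingredient is concentration.

\begin{lem}\label{lem:conc}
Let $Z:L^2(X)\to\R$ be Lipschitz, uniformly in $h$. Then $Z(u(t))-\E Z(u(t))=O_*(L^{-1})$, uniformly in $t\in[t_0,T]$.
\end{lem}

\begin{proof}
Put $\tilde u(t)=U(t-t_0)v^N(t_0)$. By Proposition \ref{prop:approx} and \eqref{eq:U}, it differs from $u(t)$ and from $v^N(t)$ by $O_*(h)$ in $L^2$. We use the Gaussian inequality
$$\E|Y-\E Y|^p\le C_p\,\E|\nabla_\zeta Y|^p,$$
whose constant does not depend on the dimension \cite{Pi}. It then suffices to prove that $\sup_{|z|=1}\|\partial_z\tilde u(t)\|_{L^2}=O_*(L^{-1})$, where $\partial_z=z\cdot\nabla_\zeta$ and $z\in\R^{J^*}$. We have
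\begin{equation}\label{eq:grad}
\partial_z\tilde u(t)=U(t-t_0)\,\partial_zv^N(t_0)-i\gamma\int_{t_0}^tU(t-s)\,Q_z\tilde u(s)\,ds .
\end{equation}

\emph{The integral.} Partition $X$ into cells of size $h^\beta$, and group the indices $j$ according to the cell containing $x_j$. The part of $Q_z$ coming from one group has norm at most $C\max|z_j|$, the maximum being taken over the group. Up to $O(h^\infty)$, it acts within a ball of radius $Ch^\beta$, and these balls have bounded overlap. Hence $\|Q_zf\|_{L^2}\le Ch^{\beta d/2}\|f\|_{L^\infty}$, and also $\|Q_z\|\le C$. By Proposition \ref{prop:approx}, and since $d\ge2$, the supremum over $z$ of the last term of \eqref{eq:grad} is
$$O_*\big(\gamma T(Lh^{\beta d/2}+h)\big)=O_*(L^3h^{\beta/2}).$$

\emph{The first term.} At time $t_0$, the sum defining $\cW$ has boundedly many terms, and
$$\partial_zv^N=\cW\big(i(\theta\cdot z)b+i(\theta\cdot z)(A^N-b)+\partial_z(A^N-b)\big).$$
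By \eqref{eq:theta} and Cauchy's inequality in $\zeta$, the supremum over $z$ of the last two terms contributes $O_*(LTh^{\varepsilon_0/2})$. For the first, we bound an operator norm by a Hilbert--Schmidt norm:
$$\sup_{|z|=1}\|\theta(t_0,\cdot)\cdot z\|^2_{L^2(K)}\le\|\theta(t_0,\rho)\cdot\theta(t_0,\rho')\|_{L^2(K\times K)}.$$
By \eqref{eq:occup}, $|\theta(t_0,\rho)\cdot\theta(t_0,\rho')|\le CL^2l(\rho,\rho')$, where $l(\rho,\rho')$ is the time that $c_\rho|_{[0,t_0]}$ spends within $Ch^\beta$ of $c_{\rho'}([0,t_0])$. If $l(\rho,\rho')\ge h^{\beta/2}$, then (d) shows that $\rho$ is within $Ch^{\beta/2}$ of $\{\pm\Phi^s\rho';\,|s|\le2t_0\}$. As $d\ge2$, such points $\rho$ form a subset of $K$ of measure $O(h^{\beta/2})$. So the right-hand side above is $O(L^2h^{\beta/4})$.

Altogether, \eqref{eq:grad} is $O_*(L^3h^{\beta/2}+LTh^{\varepsilon_0/2}+Lh^{\beta/8})=O_*(L^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
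For the original bounded variables $\omega_j$, every norm $\|u(t)\|_{H^k_h}$ is bounded uniformly in $\omega$, $h$ and $t\le T$. So is $\int_\cU\|u_{t,x}\|^2_{H^k(B(0,R))}dx$, for every $R$. The laws of $u_{t,\mathrm x}$, with $\mathrm x$ uniform in $\cU$, therefore lie in a fixed compact set $\mathfrak M$ of probability measures on $C^\infty(\R^d)$.

The functionals $f\mapsto G(f(y_1),\dots,f(y_m))$, with $G\in C_c^\infty(\C^m;\R)$, separate probability measures. The elements of $\mathfrak M$ for which the mean of $F$ differs from $\E_{\BGF_{\lambda_a}}[F]$ by at least $\varepsilon$ form a compact set. So finitely many of these functionals suffice to separate them all from $\BGF_{\lambda_a}$, by a fixed amount. We may thus assume that $F$ is such a functional. At the cost of an arbitrarily small error, we may also replace $\cU$ with a relatively compact open subset $\cU'$.

On $\cU'$, each map $x\mapsto\exp_x(hy_l)$ is injective, with Jacobian close to $1$. Therefore
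$$Z(f)=\frac1{\Vol(\cU')}\int_{\cU'}F\big(f(\exp_x(h\,\cdot))\big)\,dx$$
is Lipschitz on $L^2(X)$, uniformly in $h$. Since $\|\partial_tu\|_{L^2}=O(h^{-1})$, it suffices to control $Z(u(t))$ for the polynomially many times $t\in[t_h,T]$ of a net of mesh $h^2$.

Now use \eqref{eq:split}, and condition on $(J^*,\omega')$ satisfying \eqref{eq:good}. This costs $O(h^\infty)$ in probability. By the proof of Theorem \ref{th:fixed} and dominated convergence, $\E Z(u(t))\to\E_{\BGF_{\lambda_a}}[F]$, uniformly in $t\in[t_h,T]$ and in $(J^*,\omega')$. By Lemma \ref{lem:conc} and Markov's inequality, $|Z(u(t))-\E Z(u(t))|\le L^{-1/2}$ outside an event of probability $O(h^\infty)$. A union bound over the net completes the proof.
\end{proof}

\end{document}
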